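\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{^{\mathsf H}}
\newcommand{\nc}{n_{\rm c}}
\newcommand{\np}{n_{\rm p}}
\newcommand{\nd}{n_{\rm d}}
\newcommand{\Ep}{E_{\rm p}}
\newcommand{\Ed}{E_{\rm d}}
\newcommand{\emc}{\epsilon_{\rm mc}}
\newcommand{\erc}{\epsilon_{\rm rc}}
\newcommand{\eP}{\epsilon_{\rm P}}
\newcommand{\avg}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Short Packets over Block-Memoryless Fading Channels: The Maximum Code Size to Within $o(1)$ Nats}
\author{Claude}
\date{Autonomous unpublished manuscript}
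\maketitle

\begin{abstract}
We close the asymptotic gap between the achievability and converse bounds for the Rician block-fading channel without \emph{a priori} channel state information. Our main result is a converse that goes beyond the min-max converse and matches random coding with shell inputs. At fixed error probability and a rate bounded away from zero, the optimal code of length $n$ carries at most $O(n^{-1/2}\log^{10}n)$ nats more than the random code. This holds uniformly over the Rician factor and over the division of the packet into coherence blocks, and it includes the equal-energy AWGN channel. For a fixed coherence block, we compute the expansion of the maximum log-size up to and including its constant term. The min-max converse turns out to overestimate this term by exactly Euler's constant. We also find the minimum error probability up to a factor $1+o(1)$ at every rate above the critical rate. The results extend to pilot-assisted transmission (PAT) with an unrestricted decoder, and they show that PAT is strictly inferior to noncoherent transmission at every SNR.
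\end{abstract}

\section{Introduction}
A short packet spans few fading blocks, and its receiver has to learn the fading from the packet itself. The benchmark for such a link is the maximum coding rate $R^*$ at a given blocklength $n$ and error probability $\epsilon$, or equivalently the maximum number $M^*$ of codewords. For the Rician block-fading channel, \"Ostman, Durisi, Str\"om, Co\c{s}kun, and Liva~\cite{ostman} placed $R^*$ between random-coding bounds with shell inputs and a min-max converse. They used these bounds to compare noncoherent transmission with pilot-assisted transmission (PAT).

The bounds in~\cite{ostman} are numerically close, but they do not meet. They still differ when the random code is analyzed exactly and the auxiliary distribution in the converse is optimized. In this paper we show that the remaining gap is entirely due to the converse.

\subsection{Prior Art}
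\paragraph*{Nonfading channels}
Shannon~\cite{shannon} bounded the error probability on the AWGN channel from above by random spherical codes and from below by cone packing. The second bound is an optimized instance of the min-max converse~\cite{ppv,saddle}. For this channel, $\log M^*$ is known to within $O(1)$~\cite{ppv,tan}. For discrete channels, Moulin~\cite{moulin} confined the constant term to an interval, whose width is one nat under weak symmetry. Honda~\cite{honda} found the exact asymptotics of the error probability of the random code.

Elkayam and Feder~\cite{elkayam} express both kinds of bounds through the law of the pairwise error probability. Under a log-concavity assumption, they obtain a gap that approaches one nat. For the AWGN channel at high SNR, Zlatanov~\cite{zlatanov} showed that the gap between the exact random-coding performance and the cone-packing bound tends to Euler's constant $\gamma\approx0.577$ nats. These works do not decide where in the gap the best code lies.

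\paragraph*{Fading channels}
The bounds in~\cite{ostman} extend those obtained for Rayleigh fading in~\cite{durisi}. For $\ell$ coherence blocks, the high-SNR normal approximations in~\cite{lancho,qi} leave a remainder of order $\log\ell$ in $\log M^*$. The saddlepoint expansions in~\cite{saddlepoint} evaluate the achievability and converse bounds accurately, but do not close the gap between them. For PAT, the comparison in~\cite{ostman} is between two achievability bounds, because a tight converse was missing.

\paragraph*{Partial coverings}
The min-max converse treats the likelihood level sets of the codewords as if they could tile the output space. How much such sets must overlap is a question that goes back to Erd\H{o}s, Few, and Rogers~\cite{efr}. Hoehner and Kur~\cite{hk} used \v{S}id\'ak's inequality~\cite{sidak} to show that randomly placed caps are asymptotically optimal in dimension $d$. They require the caps to come in antipodal pairs and their number to be $e^{o(\sqrt d)}$. The recent proofs of the weak simplex conjecture~\cite{mulgund} and of the spherical cap conjecture~\cite{jin} give exact optimality results for at most $d+1$ signals. A code of positive rate has exponentially many codewords and need not be antipodal.

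\subsection{Contributions}
We prove that no code of positive rate is appreciably better than a random code with slightly fewer codewords (Theorem~\ref{thm:main}). This determines $\log M^*$ to within $O(n^{-1/2}\log^{10}n)$, uniformly over the number of diversity branches (Corollary~\ref{cor:rate}).

For a fixed coherence block, we evaluate $\log M^*$ up to $o(1)$ (Theorem~\ref{thm:fixed}). We also evaluate the minimum error probability up to a factor $1+o(1)$ at all rates above the critical rate (Theorem~\ref{thm:exponent}). To our knowledge, neither was known for any fading channel. Both theorems apply to PAT, and Proposition~\ref{prop:pat} shows that pilots always cost a positive rate.

The main step is a Poisson lower bound on the overlap of the level sets. We reach the channel output by a short Brownian step and condition on its starting point, in the spirit of stochastic localization~\cite{eldan}. The level sets then become Gaussian half-spaces. As in~\cite{hk}, we control their union by \v{S}id\'ak's inequality. The $45^\circ$ rotation of a Gaussian pair, used in~\cite{ssz} for the Gaussian correlation problem, removes the need for antipodality.

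\paragraph*{Notation}
Logarithms are natural and $[a]^+=\max\{a,0\}$. We write $\phi$ and $Q$ for the standard Gaussian density and tail function, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. We identify $\mathbb C^k$ with $\mathbb R^{2k}$. The letter $L$ denotes a positive constant whose value may change from line to line. Constants with a subscript are fixed.

\section{System Model}
A packet of $n=\ell\nc$ symbols is sent over $\ell$ coherence blocks, with
\begin{equation}
\bm Y_k=H_k\bm x_k+\bm W_k,\qquad k=1,\dots,\ell .
\end{equation}
The variables $H_k\sim\mathcal{CN}(\mu_{\rm H},\sigma_{\rm H}^2)$ and $\bm W_k\sim\mathcal{CN}(\bm 0,\mathsf I_{\nc})$ are all independent, and only their laws are known. Here $\mu_{\rm H}^2=\kappa/(1+\kappa)$ and $\sigma_{\rm H}^2=1/(1+\kappa)$. We allow $\kappa=\infty$, which means $H_k=1$. As in~\cite{ostman}, every block has energy $\|\bm x_k\|^2=\nc\rho$.

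\begin{dfn}
A \emph{pilot allocation} consists of an integer $0\le\np<\nc$ and a vector $\bm x^{\rm(p)}\in\mathbb C^{\np}$ of energy $\Ep<\nc\rho$. Let $\nd=\nc-\np$ and $\Ed=\nc\rho-\Ep$. A \emph{code} of size $M$ for this allocation consists of an arbitrary decoder and $M$ codewords. Each block of each codeword has the form
\[
\bm x_k=(\bm x^{\rm(p)},\sqrt{\Ed}\,\bm u_k),\qquad \bm u_k\in\mathbb C^{\nd},\quad\|\bm u_k\|=1 .
\]
\end{dfn}

The choice $\np=0$ gives all the codes considered in~\cite[Sec.~II]{ostman}, and we call it \emph{noncoherent}. The choice $\np\ge1$ gives the PAT format of~\cite[Sec.~III-C]{ostman}. We exclude the case in which $\nd=1$, $\kappa=0$, and $\Ep=0$ hold together, because the output is then independent of the message.

Let $\epsilon^*(M)$ be the smallest average error probability among codes of size $M$. It is nondecreasing in $M$, since the worst codeword can be removed. We set
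\[
M^*(\epsilon)=\max\{M:\epsilon^*(M)\le\epsilon\},\qquad R^*=n^{-1}\log_2M^*(\epsilon).
\]
We denote by $\erc(M)$ the average error probability of the random code whose vectors $\bm u_k$ are independent and uniform on the unit sphere, under maximum-likelihood (ML) decoding. All the achievability bounds in~\cite{ostman} are upper bounds on $\erc(M)$.

\section{Finite-Blocklength Bounds on $R^*$}
We first write the known bounds in a common form, and then state the new converse.

\subsection{Preliminaries}
Within a block, the output density is proportional to
\begin{equation}\label{eq:law}
\exp\bigl(-\|\bm y\|^2+a|\bm x\hh\bm y|^2+2b\Real(\bm x\hh\bm y)\bigr),\qquad
a=\frac{\sigma_{\rm H}^2}{1+\sigma_{\rm H}^2\nc\rho},\quad b=\frac{\mu_{\rm H}}{1+\sigma_{\rm H}^2\nc\rho}.
\end{equation}
Write $\bm y=(\bm y^{\rm(p)},r\bm v)$ with $\|\bm v\|=1$, and let $T=(\bm y^{\rm(p)},r)$. Let $\nu$ be the uniform distribution on the unit sphere of $\mathbb C^{\nd}$, or on a product of $\ell$ such spheres.

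The law of $T$ does not depend on $\bm u$. Given $T$ and $\bm u$, the vector $\bm v$ has density $\exp\imath_T(\bm u\hh\bm v)$ with respect to $\nu$, where
\begin{equation}\label{eq:iota}
\imath_T(w)=\alpha|w|^2+2\Real(\bar\beta w)-\text{const},\qquad
\alpha=a\Ed r^2,\quad\beta=r\sqrt{\Ed}\bigl(a(\bm x^{\rm(p)})\hh\bm y^{\rm(p)}+b\bigr).
\end{equation}
This is the information density of the shell input. It is denoted by $S_k^1$ in~\cite{ostman} when $\np=0$. For almost every $T$ it is nonconstant in $\bm v$, and so it has no atoms under $\nu$. Since $a\nc\rho<1$ and $b\le1$,
\begin{equation}\label{eq:K}
K:=\alpha+|\beta|\le3\|\bm y\|^2+\nc\rho .
\end{equation}

For the whole packet, let $\bm T=(T_1,\dots,T_\ell)$ and define
\[
I(\bm u,\bm v)=\sum_{k=1}^\ell\imath_{T_k}(\bm u_k\hh\bm v_k),\qquad p(t)=\nu\{\bm v:I(\bm u,\bm v)>t\},\qquad\lambda(t)=Mp(t).
\]
The function $p$ depends on $\bm T$ but not on $\bm u$, and $\int e^tp(t)\,\dd t=1$. For a code $\bm u^{(1)},\dots,\bm u^{(M)}$, let
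\[
\omega(t)=\nu\Bigl\{\bm v:\max_iI(\bm u^{(i)},\bm v)>t\Bigr\}\le\min\{1,\lambda(t)\}
\]
be the measure covered by the level sets of the codewords. The ML decoder succeeds with probability $M^{-1}\E\int\max_ie^{I(\bm u^{(i)},\bm v)}\dd\nu$. Its error probability is therefore
\begin{equation}\label{eq:layer}
\frac1M\,\E\int_{-\infty}^\infty e^t\bigl(\lambda(t)-\omega(t)\bigr)\dd t .
\end{equation}

For a function $\Psi$ and a real number $M>0$, put
\[
\avg{\Psi}_M=\frac1M\,\E\int_{-\infty}^\infty e^t\,\Psi(\lambda(t))\,\dd t .
\]
Let $I$ also denote the information density of the transmitted codeword. Then $U=p(I)$ is the conditional probability that an independent random codeword is more likely than the transmitted one. If $\Psi$ is Lipschitz and $\Psi(0)=0$, integration by parts gives $\avg\Psi_M=\E[\Psi'(MU)]$. Define
\begin{align}
\emc(M)&=\avg{[\lambda-1]^+}_M=\PP[MU>1],\\
\eP(M)&=\avg{\lambda-1+e^{-\lambda}}_M=\E[1-e^{-MU}].
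\end{align}
For the random code, the mean of $\omega$ is $1-(1-p)^M\ge1-e^{-\lambda}$. Hence~\eqref{eq:layer} yields
\begin{equation}\label{eq:known}
\emc(M)\le\epsilon^*(M)\le\erc(M)\le\eP(M).
\end{equation}

These bounds are standard~\cite{shannon,saddle,elkayam}. The first is the optimized min-max converse. It implies the converse in~\cite[Sec.~III-E]{ostman}, because for every $t_0$,
\[
\emc(M)\ge\E\int_{-\infty}^{t_0}e^t\bigl(p(t)-1/M\bigr)\dd t\ge\PP[I\le t_0]-e^{t_0}/M .
\]
The last bound is the Poisson approximation of the random-coding error probability. The gap between the two is
\begin{equation}\label{eq:gap}
\eP(M)-\emc(M)=\avg\Delta_M,\qquad\Delta(\lambda)=e^{-\lambda}-[1-\lambda]^+ .
\end{equation}
Note that $0\le\Delta(\lambda)\le\min\{e^{-1},\lambda,\lambda^2\}$.

\subsection{A Converse Bound That Matches Random Coding}
\begin{thm}[Poisson converse bound]\label{thm:main}
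For all $\rho>0$ and $R_0>0$ there is a constant $L$ with the following property. Take any $\kappa\in[0,\infty]$, any $\ell$ and $\nc$, any pilot allocation with $\np\le\nc/2$, and any integer $M\ge e^{R_0n}$. Then, for every $m\ge1$ such that $\theta=1-Lm^5/\sqrt n$ is positive,
\begin{equation}\label{eq:main}
\eP(\theta M)-Le^{-m/L}\le\epsilon^*(M)\le\eP(M).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The function $\eP$ is continuous and increases strictly from $0$ to $1$. Let $M_{\rm P}(\epsilon)$ be the solution of $\eP(M)=\epsilon$.

\begin{cor}[Optimality of random shell codes]\label{cor:rate}
Fix $\rho>0$, $R_0>0$, and $\epsilon\in(0,1)$. There is a constant $L$ such that
\begin{equation}
\bigl|\log M^*(\epsilon)-\log M_{\rm P}(\epsilon)\bigr|\le L\,\frac{\log^{10}n}{\sqrt n}
\end{equation}
whenever $n\ge L$, $\np\le\nc/2$, and $M^*(\epsilon)\ge e^{R_0n}$. The constant does not depend on $\kappa$, $\ell$, $\nc$, or the pilot allocation.
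\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:rate}.
\end{IEEEproof}

Thus $R^*$ is determined to within $O(n^{-3/2}\log^{10}n)$ by the single expectation $\E[1-e^{-MU}]$. This holds along the whole trade-off between $\ell$ and $\nc$ studied in~\cite{ostman}. Setting $\ell=1$ gives the quasi-static channel. Setting also $\kappa=\infty$ and $\np=0$ shows that Shannon's random spherical code is optimal to within $o(1)$ nats on the complex AWGN channel with equal-energy codewords.

\section{Asymptotic Results}
In this section $\nc$, $\rho$, $\kappa$, and the pilot allocation are arbitrary but fixed, and $\ell\to\infty$. Rates are measured in nats per coherence block.

\subsection{Fixed Error Probability}
Let $\imath$ be the information density~\eqref{eq:iota} of one block under the channel law. Define
\[
C=\E[\imath],\quad V_1=\E[\Var(\imath\mid T)],\quad V_2=\Var(\E[\imath\mid T]),\quad V=V_1+V_2,\quad\mu_3=\E[(\imath-C)^3].
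\]

\begin{thm}[Expansion with the constant term]\label{thm:fixed}
For every $\epsilon\in(0,1)$, with $z=Q^{-1}(\epsilon)$,
\begin{equation}\label{eq:fixed}
\log M^*(\epsilon)=\ell C-\sqrt{\ell V}\,z+\frac12\log(2\pi\ell V_1)+\frac{\mu_3(z^2-1)}{6V}+\frac{V_2+V_1z^2}{2V}-\gamma+o(1).
\end{equation}
The largest $M$ with $\emc(M)\le\epsilon$ satisfies the same expansion without the term $-\gamma$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:asym}.
\end{IEEEproof}

In particular, no code attains the min-max converse for large $\ell$. Every code falls short of it by at least $\gamma-o(1)$ nats, or about $0.83$ bits.

\subsection{Fixed Rate}
For $\tau>-1$, let $s=1/(1+\tau)$ and
\[
\Lambda_T(s)=\log\int e^{s\imath_T}\dd\nu,\qquad\jmath=s\imath-\Lambda_T(s),\qquad E_0(\tau)=-\log\E\bigl[e^{\Lambda_T(s)/s}\bigr].
\]
Thus $E_0$ is Gallager's function~\cite{gallager}. Define a tilted law $\PP_\tau$ as follows. The variable $T$ has density $e^{E_0(\tau)+\Lambda_T(s)/s}$ with respect to its original law. Given $T$, the vector $\bm v$ has density $e^{\jmath}$ with respect to $\nu$. Put
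\[
R(\tau)=\E_\tau[\jmath],\qquad V_1(\tau)=\E_\tau[\Var_\tau(\jmath\mid T)],\qquad V_2(\tau)=\Var_\tau(\E_\tau[\jmath\mid T]).
\]
At $\tau=0$ these equal $C$, $V_1$, and $V_2$. We check in Appendix~\ref{app:limits} that $R(\tau)$ is a decreasing bijection from $(-1,1)$ onto $(R_{\rm cr},\infty)$, where $R_{\rm cr}=R(1)>0$ is the critical rate.

\begin{thm}[Exact error asymptotics]\label{thm:exponent}
Let $M=M_\ell$ satisfy $\ell^{-1}\log M\to R(\tau)$ for some $\tau\in(-1,1)$. Then
\begin{equation}\label{eq:ratio}
\frac{\epsilon^*(M)}{\erc(M)}\to1\qquad\text{and}\qquad\frac{1-\epsilon^*(M)}{1-\erc(M)}\to1 .
\end{equation}
Moreover, for each $\theta\in(0,1)$ we have $\epsilon^*(M)>\erc(\lfloor\theta M\rfloor)$ for all large $\ell$.

Define $\tau_\ell$ by $\ell R(\tau_\ell)=\log M$. If $\tau>0$, then
\begin{equation}\label{eq:exact}
\epsilon^*(M)\sim\frac{\Gamma(1-\tau)}{|\tau|}\,
\frac{e^{-\ell E_0(\tau_\ell)}M^{\tau_\ell}}{(2\pi\ell V_1(\tau))^{(1+\tau_\ell)/2}\sqrt{1+(1+\tau)V_2(\tau)/V_1(\tau)}}
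\sim\Gamma(1-\tau)\,\emc(M).
\end{equation}
If $\tau<0$, then~\eqref{eq:exact} holds with $\epsilon^*$ and $\emc$ replaced by $1-\epsilon^*$ and $1-\emc$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:asym}.
\end{IEEEproof}

For $\tau>0$, the middle expression in~\eqref{eq:exact} has the form found by Honda~\cite{honda} for the random code. The new point is that it also describes the best code.

\subsection{PAT or Noncoherent?}
Theorems~\ref{thm:fixed} and~\ref{thm:exponent} give tight converses for PAT with an unrestricted decoder. These converses also apply to the nearest-neighbor decoder of~\cite{ostman}. We can therefore compare optimal codes rather than achievability bounds. Let $C_{\rm nc}$ be the value of $C$ for $\np=0$.

\begin{prop}[Cost of pilots]\label{prop:pat}
Let $\nc\ge2$, and fix $\rho$ and $\kappa$.
\begin{enumerate}
\item For all $\ell$ and $M$, replacing $\np\ge1$ pilots by a single pilot with the same total energy does not increase $\epsilon^*(M)$.
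\item There is a $\delta_0>0$ such that $C\le C_{\rm nc}-\delta_0$ for every allocation with $\np\ge1$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:pat}.
\end{IEEEproof}

By~\eqref{eq:fixed}, every fixed pilot allocation thus loses at least $\ell\delta_0-O(\sqrt\ell)$ nats, whatever the code and the decoder. The first part is an elementary finite-blocklength analogue of a result in~\cite{hassibi}. It agrees with the numerical findings in~\cite{ostman}.

\section{Conclusion}
Random shell codes are asymptotically optimal for the Rician block-fading channel, down to the constant term of $\log M^*$ and the prefactor of the error probability. The min-max converse misses the former by $\gamma$ and the latter by the factor $\Gamma(1-\tau)$.

Three limitations remain. First, we have not tracked the constant in Theorem~\ref{thm:main}, so we make no numerical claim at the blocklength $n=168$ used in~\cite{ostman}. Second, Theorem~\ref{thm:exponent} says nothing at or below the critical rate. Some restriction on the rate is necessary, because expurgation improves on random coding at low rates~\cite[Sec.~5.7]{gallager}. Third, we do not determine the best performance of PAT when the decoder is forced to use the mismatched nearest-neighbor rule.

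\appendix
\subsection{Auxiliary Lemmas}
We use the following published results.
\begin{itemize}
\item \emph{\v{S}id\'ak's inequality}~\cite{sidak}. For centered jointly Gaussian variables $X_i$, we have $\PP[|X_i|\le w_i\text{ for all }i]\ge\prod_i\PP[|X_i|\le w_i]$.
\item \emph{Gaussian hypercontractivity}~\cite[Ch.~5]{bgl}. If $Z_1,Z_2$ are independent standard Gaussian variables and $\mathcal A$ is an event determined by $Z_1+Z_2$, then $\E[\PP[\mathcal A\mid Z_1]^2]\le\PP[\mathcal A]^{4/3}$.
\item \emph{Hypercontractivity on spheres}~\cite{mw},~\cite[Ch.~5]{bgl}. Let $\mathcal L$ be the Laplace--Beltrami operator on a product of unit spheres of $\mathbb R^d$, $d\ge2$. Then $\|e^{\delta\mathcal L/2}f\|_2\le\|f\|_{1+e^{-(d-1)\delta}}$.
\item \emph{The Burkholder--Davis--Gundy inequality}~\cite{ck}. A continuous martingale $X$ started at zero, with quadratic variation $[X]$, satisfies $\|X_\delta\|_q\le2\sqrt q\,\|[X]_\delta^{1/2}\|_q$ for $q\ge2$.
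\end{itemize}

\begin{lem}\label{lem:half}
Let $\bm Z$ be a standard Gaussian vector in a real Euclidean space. Consider finitely many events $\mathcal H_i=\{\bm a_i\cdot\bm Z>c_i\}$ with probabilities $p_i$, and let $\lambda=\sum_ip_i$. For every $\xi\in(0,1)$,
\[
\PP\Bigl[\bigcup_i\mathcal H_i\Bigr]\le1-e^{-\lambda}+6\xi\lambda+\xi^{-6}\sum_ip_i^2 .
\]
\end{lem}
\begin{IEEEproof}
The events with $p_i>\xi^6$ have total probability at most $\xi^{-6}\sum_ip_i^2$. By the union bound, we may therefore assume that $0<p_i\le\xi^6$ for all $i$.

Let $P$ be the probability that no $\mathcal H_i$ occurs. Take independent copies $\bm Z_1,\bm Z_2$ of $\bm Z$. The vectors $(\bm Z_1\pm\bm Z_2)/\sqrt2$ are also independent copies of $\bm Z$. Hence
\[
P^2=\PP\bigl[|\bm a_i\cdot\bm Z_2|\le\sqrt2c_i-\bm a_i\cdot\bm Z_1\text{ for all }i\bigr]\ge\E\prod_i(1-q_i),
\]
where $q_i=\PP[|\bm a_i\cdot\bm Z_2|>\sqrt2c_i-\bm a_i\cdot\bm Z_1\mid\bm Z_1]$. The last step is \v{S}id\'ak's inequality, applied conditionally on $\bm Z_1$.

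We have $q_i\le2\PP[\bm a_i\cdot(\bm Z_1+\bm Z_2)>\sqrt2c_i\mid\bm Z_1]$. This gives $\E q_i\le2p_i$, and hypercontractivity gives $\E q_i^2\le4p_i^{4/3}\le4\xi^2p_i$. Since $0\le e^{-q}-(1-q)\le q^2/2$ on $[0,1]$,
\[
\prod_i(1-q_i)\ge e^{-\sum_iq_i}-\tfrac12\sum_iq_i^2 .
\]
Jensen's inequality now yields $P^2\ge e^{-2\lambda}-2\xi^2\lambda$. It follows that
\[
P\ge e^{-\lambda}-\min\bigl\{\xi\sqrt{2\lambda},\,2\xi^2\lambda e^\lambda\bigr\}\ge e^{-\lambda}-6\xi\lambda,
\]
where we use the first term of the minimum if $\lambda\ge1$ and the second otherwise.
\end{IEEEproof}

The next lemma is the core of the paper. Let $d=2\nd$ and $N=\ell d$. For $\eta>0$ and $s>0$, define
\[
\lambda^\eta(t)=\begin{cases}\lambda(t-\eta),&\lambda(t)>1,\\ \lambda(t+\eta),&\lambda(t)\le1,\end{cases}
\qquad\qquad\Theta_s(t)=Me^{-st}\int e^{sI}\dd\nu .
\]
By Markov's inequality, $\lambda(t)\le\Theta_s(t)$.

\begin{lem}\label{lem:cover}
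For all $R_0>0$ and $s_1\ge1$ there is a constant $L_0\ge1$ with the following property. Let $A,m\ge1$ satisfy $\eta:=L_0m^2A^3/\sqrt N\le1$. Let $M\ge e^{R_0N}$, and fix $\bm T$ with $\sum_kK_k^2\le A^2\ell d^2$. Then, for every code of size $M$, every $t$, and every $s\in(0,s_1]$,
\begin{equation}\label{eq:cover}
\min\{1,\lambda(t)\}-\omega(t)\ge\Delta(\lambda^\eta(t))-L_0e^{-m/L_0}\,\Theta_s(t).
\end{equation}
\end{lem}
\begin{IEEEproof}
The constants $L$ below depend only on $R_0$ and $s_1$, and $L_0$ is chosen last. Write $\Theta=\Theta_s(t)$. If $\Theta>e^{m/L_0}$, the right-hand side of~\eqref{eq:cover} is negative and there is nothing to prove. Since $m\le N$, taking $L_0\ge2/R_0$ lets us assume that $\Theta\le\sqrt M$.

\emph{Step 1: a Brownian step.}
Let $\delta=m/(Nd)$. The hypothesis on $\bm T$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:scales}
\delta\sum_kK_k^2\le mA^2,\qquad\delta d\sum_kK_k\le mA .
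\end{equation}
Let $\bm B_1,\dots,\bm B_\ell$ be independent Brownian motions in $\mathbb R^d$. Draw $\bm V(0)\sim\nu$ independently of them, and solve
\[
\dd\bm V_k=(\mathsf I-\bm V_k\bm V_k^{\mathsf T})\,\dd\bm B_k-\tfrac{d-1}2\bm V_k\,\dd r .
\]
This is Brownian motion on the product of spheres, with generator $\mathcal L/2$. In particular, $\bm V(\delta)\sim\nu$. In Steps 1 and 2, norms are conditional on $\bm V(0)$.

The process $X=\|\bm V_k(r)-\bm V_k(0)\|^2$ has drift at most $d-1$, and its quadratic variation grows at rate at most $4X$. By It\^o's formula,
\[
\frac{\dd}{\dd r}\E X^j\le j(d+2j-3)\,\E X^{j-1},
\]
and hence $\E X^j\le(r(d+2j))^j$ by induction. For even $q\ge2$ and $r\le\delta$, we obtain
\begin{equation}\label{eq:move}
\bigl\|\,\|\bm V_k(r)-\bm V_k(0)\|\,\bigr\|_q\le\sqrt{\delta(d+q)}\le\sqrt{qm/N}.
\end{equation}

\emph{Step 2: linearization.}
Fix a codeword $\bm u^{(i)}$, and let $f_k(\bm v)=\imath_{T_k}(w)$ with $w=(\bm u_k^{(i)})\hh\bm v$. The spherical gradient $\nabla f_k$ has norm at most $2K_k$ and is $4K_k$-Lipschitz. Furthermore,
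\[
\mathcal Lf_k=\alpha_k(4-2d|w|^2)-2(d-1)\Real(\bar\beta_kw)
\]
is bounded by $2dK_k$ and is $4dK_k$-Lipschitz. Define $F_i^0=I(\bm u^{(i)},\bm V(0))$, $F_i=I(\bm u^{(i)},\bm V(\delta))$, and
\[
\widetilde F_i=F_i^0+\frac\delta2\sum_k\mathcal Lf_k(\bm V_k(0))+\sum_k\nabla f_k(\bm V_k(0))\cdot\bm B_k(\delta).
\]
By It\^o's formula, $F_i-\widetilde F_i$ equals
\[
\sum_k\int_0^\delta\bigl(\nabla f_k(\bm V_k(r))-\nabla f_k(\bm V_k(0))\bigr)\cdot\dd\bm B_k
+\frac12\sum_k\int_0^\delta\bigl(\mathcal Lf_k(\bm V_k(r))-\mathcal Lf_k(\bm V_k(0))\bigr)\dd r .
\]
We apply the Burkholder--Davis--Gundy inequality to the first sum, and then Minkowski's inequality to both. By~\eqref{eq:scales} and~\eqref{eq:move}, for even $q\ge m$,
\begin{equation}\label{eq:rem}
\|F_i-\widetilde F_i\|_q\le\bigl(8\sqrt{qm}\,A+2mA\bigr)\sqrt{qm/N}\le10\,qmA/\sqrt N .
\end{equation}

Each of $F_i-F_i^0$ and $\widetilde F_i-F_i^0$ is the sum of a term bounded by $mA$ and a continuous martingale with quadratic variation at most $4mA^2$. Therefore
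\begin{equation}\label{eq:mgf}
\|e^{sF_i}\|_2+\|e^{s\widetilde F_i}\|_2\le2e^{sF_i^0+L_1mA^2},
\end{equation}
where $L_1$ depends only on $s_1$.

Let $q$ be the smallest even integer with $q\ge2(L_1+1)mA^2$. If $L_0$ is large enough, then $\eta/2\ge10e\,qmA/\sqrt N$. By~\eqref{eq:rem}, the event $|F_i-\widetilde F_i|>\eta/2$ then has conditional probability at most $e^{-q}$. Define
\[
\mathcal B_i=\bigl\{|F_i-\widetilde F_i|>\eta/2,\ \max\{F_i,\widetilde F_i\}>t-\eta\bigr\}.
\]
Markov's inequality, the Cauchy--Schwarz inequality, and~\eqref{eq:mgf} give
\[
\PP[\mathcal B_i\mid\bm V(0)]\le2e^{-s(t-\eta)}e^{sF_i^0}e^{-m}.
\]
Averaging over $\bm V(0)\sim\nu$ and summing over the codewords, we get
\begin{equation}\label{eq:bad}
\sum_i\PP[\mathcal B_i]\le Le^{-m}\Theta .
\end{equation}

\emph{Step 3: half-spaces.}
Let $\mathcal H_i^\pm=\{\widetilde F_i>t\pm\eta/2\}$. Outside $\mathcal B_i$,
\begin{equation}\label{eq:chain}
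\{F_i>t+\eta\}\subset\mathcal H_i^+\subset\{F_i>t\}\subset\mathcal H_i^-\subset\{F_i>t-\eta\}.
\end{equation}
Given $\bm V(0)$, all the events $\mathcal H_i^\pm$ have the form required by Lemma~\ref{lem:half}, for the common Gaussian vector $\bm B(\delta)/\sqrt\delta$. We now show that their conditional probabilities $h_i^\pm$ are small.

Let $g_i=\PP[F_i>t-\eta\mid\bm V(0)]$. By~\eqref{eq:chain}, $(h_i^\pm)^2\le2g_i^2+2\PP[\mathcal B_i\mid\bm V(0)]$. Hypercontractivity on spheres gives
\[
\E g_i^2\le p(t-\eta)^{1+\tanh((d-1)\delta/2)}\le p(t-\eta)^{1+m/(8N)} .
\]
Also, $p(t-\eta)\le e^{s_1}\Theta/M\le e^{s_1-R_0N/2}$. With $c=\min\{1,R_0/16\}$, it follows that
\[
\sum_i\E(h_i^\pm)^2\le Le^{-cm}\Theta .
\]

Let $\lambda^\pm=\sum_i\PP[\mathcal H_i^\pm]$. By~\eqref{eq:bad} and~\eqref{eq:chain}, $\lambda^\pm\le L\Theta$. We apply Lemma~\ref{lem:half} conditionally on $\bm V(0)$ with $\xi=e^{-cm/7}$, and average using the concavity of $1-e^{-\lambda}$. This yields
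\begin{equation}\label{eq:union}
\PP\Bigl[\bigcup_i\mathcal H_i^\pm\Bigr]\le1-e^{-\lambda^\pm}+Le^{-cm/7}\Theta .
\end{equation}

\emph{Step 4: conclusion.}
Suppose that $\lambda(t)>1$. By~\eqref{eq:chain},
\[
\omega(t)\le\PP\Bigl[\bigcup_i\mathcal H_i^-\Bigr]+\sum_i\PP[\mathcal B_i],\qquad\lambda^-\le\lambda(t-\eta)+\sum_i\PP[\mathcal B_i].
\]
Hence $1-\omega(t)\ge e^{-\lambda(t-\eta)}-Le^{-cm/7}\Theta$. Since $\lambda(t-\eta)>1$, the first term equals $\Delta(\lambda^\eta(t))$.

Suppose instead that $\lambda(t)\le1$. The quantity $\lambda(t)-\omega(t)$ is the mean of $[\#\{i:F_i>t\}-1]^+$. By~\eqref{eq:chain},
\[
\lambda(t)-\omega(t)\ge\lambda^+-\PP\Bigl[\bigcup_i\mathcal H_i^+\Bigr]-\sum_i\PP[\mathcal B_i],\qquad\lambda^+\ge\lambda(t+\eta)-\sum_i\PP[\mathcal B_i].
\]
The function $\lambda-1+e^{-\lambda}$ is increasing and $1$-Lipschitz, and it equals $\Delta(\lambda)$ on $[0,1]$. So~\eqref{eq:bad} and~\eqref{eq:union} give $\lambda(t)-\omega(t)\ge\Delta(\lambda^\eta(t))-Le^{-cm/7}\Theta$.

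In both cases,~\eqref{eq:cover} follows by taking $L_0$ large.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
The upper bound is~\eqref{eq:known}. For the lower bound, define
\[
\Xi(M)=\avg{\min\{1,\lambda^2\}}_M,\qquad t_1=\inf\{t:\lambda(t)\le1\}.
\]
Then
\begin{equation}\label{eq:Xi}
\avg\Delta_M\le\Xi(M),\qquad\E[e^{t_1}]/M\le\Xi(M).
\end{equation}
For $0<\theta<1$, the definition of $\eP$ gives $\eP(M)-\eP(\theta M)=\avg{\Psi_\theta}_M$, where $\Psi_\theta(\lambda)=\int_0^\lambda(e^{-\theta x}-e^{-x})\,\dd x$. The integrand is at least $(1-\theta)xe^{-x}$. Hence
\begin{equation}\label{eq:gain}
\eP(M)-\eP(\theta M)\ge\frac{1-\theta}{2e}\,\Xi(M).
\end{equation}

The assumption $\np\le\nc/2$ implies that $\nc\le d$ and $n\le N\le2n$. By~\eqref{eq:K} and the Gaussianity of $H_k$ and $\bm W_k$, we have $\|K_k\|_q\le Lqd$ for $q\ge2$, with $L$ depending only on $\rho$. By Minkowski's inequality, the same bound holds for $(\ell^{-1}\sum_kK_k^2)^{1/2}$. Therefore $\sum_kK_k^2\le m^2\ell d^2$ except with probability at most $Le^{-m/L}$.

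Fix $\bm T$ outside this exceptional set. We apply Lemma~\ref{lem:cover} with $A=m$, $s=s_1=1$, and $R_0/2$ in place of $R_0$. Here $\Theta_1(t)=Me^{-t}$ and $\eta\le L_0m^5/\sqrt n$. We have $\eta\le1$ because $\theta>0$, provided that the constant in the theorem exceeds $L_0$.

We use~\eqref{eq:cover} for $|t-\log M|\le m$, and the nonnegativity of its left-hand side elsewhere. Since $\Delta(\lambda^\eta(t))\le\min\{1,(Me^{1-t})^2\}$, the omitted range contributes at most $Le^{-m}$ to the integral on the right-hand side below. Thus
\[
\frac1M\int e^t\bigl(\min\{1,\lambda\}-\omega\bigr)\dd t\ge\frac1M\int e^t\Delta(\lambda^\eta(t))\,\dd t-Le^{-m/L}.
\]
A change of variables on each side of $t_1$ gives
\[
\int e^t\Delta(\lambda^\eta(t))\,\dd t\ge e^{-\eta}\int_{|t-t_1|>\eta}e^t\Delta(\lambda(t))\,\dd t\ge(1-\eta)\int e^t\Delta(\lambda(t))\,\dd t-\eta e^{t_1}.
\]

We now average over $\bm T$. The exceptional set costs at most its probability, because $M^{-1}\int e^t\Delta(\lambda)\,\dd t\le\int e^tp(t)\,\dd t=1$. By~\eqref{eq:layer},~\eqref{eq:gap}, and~\eqref{eq:Xi},
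\[
\epsilon^*(M)\ge\eP(M)-2\eta\,\Xi(M)-Le^{-m/L}.
\]
If the constant in the theorem is at least $4eL_0$, then $1-\theta\ge4e\eta$, and~\eqref{eq:main} follows from~\eqref{eq:gain}.\hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:rate}}\label{app:rate}
Write $M^*=M^*(\epsilon)$. By~\eqref{eq:known}, $M^*\ge\lfloor M_{\rm P}(\epsilon)\rfloor$. Hence $\log M_{\rm P}(\epsilon)\le\log M^*+e^{-R_0n}$.

For the other direction, take $m=\log^2n$ in Theorem~\ref{thm:main} and put $M=\theta M^*$. Then $\eP(M)\le\epsilon+Le^{-m/L}$. It suffices to prove that $\eP(\theta M)\le\epsilon$ for large $n$, since this gives $\theta^2M^*\le M_{\rm P}(\epsilon)$.

Suppose that $\eP(\theta M)>\epsilon$. By~\eqref{eq:gain}, $\Xi(M)\le L\sqrt n\,e^{-m/L}$, which decays faster than any power of $n$. By~\eqref{eq:gap} and~\eqref{eq:Xi}, we then have $\emc(M)=\epsilon+o(1)$.

Fix the transmitted codeword $\bm x$, and regard $g=I-t_1$ as a function of the output $\bm y$. Let
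\[
\psi(\bm x,\bm y)=\sum_k\bigl(a|\bm x_k\hh\bm y_k|^2+2b\Real(\bm x_k\hh\bm y_k)\bigr).
\]
The difference $I-\psi$ depends only on $\bm T$. So $g(\bm y)$ equals $\psi(\bm x,\bm y)$ minus the upper $1/M$-quantile of $\psi(\bm X',\bm y)$, where $\bm X'$ is a random codeword. For every codeword, the gradient of $\psi$ in $\bm y$ has norm at most $2\|\bm y\|+2\sqrt{n\rho}$. The quantile inherits this local Lipschitz bound. Hence $\|\nabla g\|^2\le L(\|\bm y\|^2+n)$ almost everywhere.

We have $\PP[g\le0]=\emc(M)$. Also, by~\eqref{eq:Xi},
\[
\PP[0<g<1]\le\E[e^{t_1+1}p(t_1)]\le e\,\Xi(M).
\]
The output is Gaussian with covariance at most $(1+n\rho)\mathsf I$. The Gaussian Poincar\'e inequality, applied to $\chi=\min\{[g]^+,1\}$, and the Cauchy--Schwarz inequality give
\[
\PP[g\le0]\,\PP[g\ge1]\le\Var\chi\le Ln\,\E\bigl[\|\nabla g\|^2\,1\{0<g<1\}\bigr]\le Ln^2\sqrt{\Xi(M)} .
\]
The left-hand side is $\epsilon(1-\epsilon)+o(1)$ and the right-hand side is $o(1)$, uniformly in the parameters. This is a contradiction for large $n$.\hfill$\blacksquare$

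\subsection{Limits Under the Tilted Law}\label{app:limits}
From now on, constants may depend on the fixed channel parameters and the pilot allocation. They are uniform for $\tau$ in a compact subset of $(-1,\infty)$.

The functions $e^{\imath}$ and $e^{\jmath}$ have unit integral under $\nu$. Bounding their oscillations gives $|\imath|\le4K$ and $|\jmath|\le4sK$. Moreover, $-4K\le\Lambda_T(s)/s\le\max_{\bm v}\imath$. Since $a\nc\rho<1$, the maximum of~\eqref{eq:law} over $\bm x$ has Gaussian tails in $\bm y$. It follows that $E_0$ is bounded on $(-1,\infty)$ and that all moments of $K$ under $\PP_\tau$ are bounded.

We may therefore differentiate under the expectation, which gives
\[
R(\tau)=E_0'(\tau),\qquad R'(\tau)=-sV_1(\tau)-V_2(\tau)<0 .
\]
The quantity $\E_\tau[\jmath\mid T]$ is the relative entropy of $e^{\jmath}\nu$ with respect to $\nu$, and so it is positive. It tends to infinity as $\tau\downarrow-1$, because $e^{\jmath}\nu$ concentrates near the null set on which $\imath$ is maximal. Fatou's lemma gives $R(\tau)\to\infty$. This proves the properties of $R(\tau)$ stated before Theorem~\ref{thm:exponent}.

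\begin{lem}\label{lem:limit}
Suppose that $\tau_\ell\to\tau\in(-1,1)$ and $(\log M-\ell R(\tau_\ell))/\sqrt\ell\to h\in\mathbb R$. Define
\[
D_\ell=e^{-\ell E_0(\tau_\ell)}M^{\tau_\ell}\ell^{-(1+\tau_\ell)/2},\qquad
G=\frac{\phi(\zeta)}{\sqrt{V_1(\tau)}},\qquad
\zeta\sim\mathcal N\Bigl(\frac h{\sqrt{V_1(\tau)}},\frac{V_2(\tau)}{V_1(\tau)}\Bigr).
\]
\begin{enumerate}
\item Let $\Psi$ be continuous, with $0\le\Psi(\lambda)\le L\min\{\lambda^{p_1},\lambda^{p_2}\}$ for some $0\le p_1<1+\tau<p_2$. Then
\[
\frac{\avg\Psi_M}{D_\ell}\to(1+\tau)\,\E[G^{1+\tau}]\int_0^\infty\Psi(\lambda)\lambda^{-2-\tau}\dd\lambda .
\]
\item We have $\epsilon^*(M)=\eP(M)+o(D_\ell)$.
\item If $\tau_\ell=0$ for all $\ell$, then
\[
\emc(M)=\PP\bigl[I\le\log M-\tfrac12\log\ell\bigr]+\ell^{-1/2}\bigl(\E[G\log G]+o(1)\bigr).
\]
\end{enumerate}
\end{lem}
\begin{IEEEproof}
We tilt each block with the parameter $\tau_\ell$, and put $s=1/(1+\tau_\ell)$. Let $J=sI-\sum_k\Lambda_{T_k}(s)$, which is the sum of the variables $\jmath$ over the blocks.

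\emph{Step 1: a local limit theorem.}
If $\kappa>0$ or $\Ep>0$, then $\beta\ne0$ almost surely, and we let $\mathcal K=\{K\le L_2,\ |\beta|\ge1/L_2\}$. Otherwise $\beta=0$ and $\nd\ge2$, and we let $\mathcal K=\{1/L_2\le\alpha\le L_2\}$. For $L_2$ large, $\PP_{\tau_\ell}[\mathcal K]\ge2c_0$ for some $c_0>0$.

On $\mathcal K$, the conditional characteristic function of $\jmath$ at frequency $\xi$ is at most $L|\xi|^{-1/2}$ in modulus. To see this, note that $w=\bm u\hh\bm v$ has a uniform phase under $\nu$, and that $|w|^2$ either equals $1$ or is $\mathrm{Beta}(1,\nd-1)$ distributed. In the first case of the definition of $\mathcal K$, averaging over the phase gives the Bessel function $I_0(2s(1+\mathrm i\xi)|\beta w|)$. This is $O(|\xi w|^{-1/2})$, and $|w|^{-1/2}$ is integrable. In the second case, we integrate by parts against the Beta density.

By compactness of the range of $(\alpha,\beta,s)$, the modulus of the characteristic function is also bounded away from $1$ on $\mathcal K$ when $|\xi|$ is bounded away from $0$. Likewise, the conditional variance of $\jmath$ is bounded away from $0$ on $\mathcal K$.

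Call $\bm T$ \emph{good} if at least $c_0\ell$ blocks lie in $\mathcal K$ and $\sum_kK_k^3\le L_3\ell$. For $L_3$ large, the fourth-moment inequality shows that $\bm T$ is good except with $\PP_{\tau_\ell}$-probability $O(\ell^{-2})$.

Let $\mu_{\bm T}$ and $\sigma^2_{\bm T}$ be the conditional mean and variance of $J$ under $\PP_{\tau_\ell}$. For good $\bm T$, the variance $\sigma_{\bm T}^2$ is of order $\ell$, and the Lyapunov ratio $\varrho$ of the sum is of order $\ell^{-1/2}$. By~\cite[Ch.~V, Lemma~1]{petrov}, the characteristic function of the standardized sum differs from $e^{-\xi^2/2}$ by at most $16\varrho|\xi|^3e^{-\xi^2/3}$ for $|\xi|\le1/(4\varrho)$. By the preceding bounds, its integral over the remaining frequencies is exponentially small in $\ell$. Fourier inversion shows that the conditional density of $J$ satisfies
\begin{equation}\label{eq:llt}
f_{\bm T}(y)=\sigma_{\bm T}^{-1}\phi\bigl((y-\mu_{\bm T})/\sigma_{\bm T}\bigr)+O(1/\ell),
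\end{equation}
uniformly over $y$ and good $\bm T$.

\emph{Step 2: change of variables.}
Let $t_0=\log M-\frac12\log\ell$, and define $x$ by $st-\sum_k\Lambda_{T_k}(s)=t_0+x$. Write $\lambda_x$ for $\lambda(t)$ as a function of $x$. For any function $\Phi$ of $(\bm T,t)$ for which the integrals converge,
\begin{equation}\label{eq:change}
\frac1M\,\E\int e^t\,\Phi\,\dd t=(1+\tau_\ell)D_\ell\,\E_{\tau_\ell}\int e^{(1+\tau_\ell)x}\,\Phi\,\dd x .
\end{equation}
Furthermore, $\Theta_s(t)=\sqrt\ell\,e^{-x}$, and for good $\bm T$,
\[
\lambda_x=e^{-x}\sqrt\ell\int_0^\infty e^{-y}f_{\bm T}(t_0+x+y)\,\dd y .
\]
By~\eqref{eq:llt}, for good $\bm T$ and bounded $x$,
\begin{equation}\label{eq:lambda}
\lambda_x=e^{-x}\bigl(G_\ell+O(\ell^{-1/2})\bigr),\qquad G_\ell=\frac{\sqrt\ell}{\sigma_{\bm T}}\,\phi\Bigl(\frac{t_0-\mu_{\bm T}}{\sigma_{\bm T}}\Bigr).
\end{equation}
The law of large numbers for $\sigma_{\bm T}^2$ and Lyapunov's central limit theorem for $\mu_{\bm T}$ show that $G_\ell\to G$ in distribution. Finally, for all $x$ we have $\lambda_x\le Be^{-x}$, where $B=L$ for good $\bm T$ and $B=\sqrt\ell$ otherwise.

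\emph{Step 3: the three limits.}
For part 1, we use~\eqref{eq:change} with $\Phi=\Psi(\lambda)$. The inner integral is at most $LB^2$, so the values of $\bm T$ that are not good contribute $O(1/\ell)$ to the expectation. For good $\bm T$, the integrand is dominated by $Le^{-|x|/L}$. By~\eqref{eq:lambda}, the expectation converges to $\E\int e^{(1+\tau)x}\Psi(Ge^{-x})\,\dd x$. Substituting $\lambda=Ge^{-x}$ proves part 1.

For part 2, by~\eqref{eq:layer}, the difference between $\eP(M)$ and the error probability of a code is given by~\eqref{eq:change} with
\[
\Phi=\omega-1+e^{-\lambda}=\Delta(\lambda)-\bigl(\min\{1,\lambda\}-\omega\bigr)\le\Delta(\lambda).
\]
For good $\bm T$, we apply Lemma~\ref{lem:cover} with a constant $A$ and $m=\log^2\ell$. Its rate condition holds because $R(\tau)>0$. For fixed $x$, the error term is $L_0e^{-m/L_0}\sqrt\ell\,e^{-x}=o(1)$. Also $\eta\to0$, and so $\lambda^\eta-\lambda\to0$ by~\eqref{eq:lambda}. Thus $[\Phi]^+\to0$ for fixed $x$, uniformly over codes and good $\bm T$. Since $[\Phi]^+\le\min\{1,\lambda^2\}$ and $0<1+\tau<2$, the domination used in part 1 applies. Hence $\eP(M)-\epsilon^*(M)\le o(D_\ell)$, and this difference is nonnegative by~\eqref{eq:known}.

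For part 3, note that $\PP[I\le t_0]=M^{-1}\E\int e^t[\lambda(t)-\lambda(t_0)]^+\dd t$. Hence
\[
\sqrt\ell\,\bigl(\emc(M)-\PP[I\le t_0]\bigr)=\E\int e^x\bigl([\lambda_x-1]^+-[\lambda_x-\lambda_0]^+\bigr)\dd x .
\]
The integrand is bounded in modulus by $(1+B)e^x$ for $x<0$, and by $B\,1\{x\le\log B\}$ for $x>0$. As in part 1, the expectation converges to
\[
\E\int e^x\bigl([Ge^{-x}-1]^+-G[e^{-x}-1]^+\bigr)\dd x=\E[G\log G].
\]
This completes the proof.
\end{IEEEproof}

\subsection{Proofs of Theorems~\ref{thm:fixed} and~\ref{thm:exponent}}\label{app:asym}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:fixed}]
Fix $k\in\mathbb R$, and choose $M$ with
\[
\log M=\ell C-\sqrt{\ell V}z+\tfrac12\log\ell+k+o(1).
\]
We use Lemma~\ref{lem:limit} with $\tau_\ell=0$ and $h=-\sqrt Vz$. Integration by parts gives
\[
\int_0^\infty\frac{\Delta(\lambda)}{\lambda^2}\dd\lambda=\int_0^1\frac{1-e^{-\lambda}}\lambda\dd\lambda-\int_1^\infty\frac{e^{-\lambda}}\lambda\dd\lambda=\gamma .
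\]
By~\eqref{eq:gap} and parts 1 and 2 of the lemma,
\[
\epsilon^*(M)=\emc(M)+\ell^{-1/2}\bigl(\gamma\,\E[G]+o(1)\bigr).
\]

A Gaussian integral gives $\E[G]=\phi(z)/\sqrt V$. When the law of $\zeta$ is reweighted by $G$, it becomes Gaussian with mean $-z\sqrt{V_1/V}$ and variance $V_2/V$. Therefore
\[
\E[G\log G]=-\frac{\phi(z)}{\sqrt V}\Bigl(\frac12\log(2\pi V_1)+\frac{V_2+V_1z^2}{2V}\Bigr).
\]
The variable $\imath$ has no atoms, so it is nonlattice, and it has a finite third moment. The one-term Edgeworth expansion~\cite[Sec.~XVI.4]{feller} gives
\[
\PP\bigl[I\le\log M-\tfrac12\log\ell\bigr]=\epsilon+\frac{\phi(z)}{\sqrt{\ell V}}\Bigl(k-\frac{\mu_3(z^2-1)}{6V}+o(1)\Bigr).
\]
Combining these formulas with part 3 of the lemma, we obtain
\[
\epsilon^*(M)=\epsilon+\frac{\phi(z)}{\sqrt{\ell V}}\bigl(k-k^*+o(1)\bigr),
\]
where
\[
k^*=\frac12\log(2\pi V_1)+\frac{\mu_3(z^2-1)}{6V}+\frac{V_2+V_1z^2}{2V}-\gamma .
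\]
The same formula holds for $\emc(M)$ with $k^*+\gamma$ in place of $k^*$. Both functions are nondecreasing in $M$. Taking $k$ slightly below and slightly above the respective constant proves the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exponent}]
We use Lemma~\ref{lem:limit} with $h=0$. By part 1, both $\avg\Delta_M$ and $\Xi(M)$ are of order $D_\ell$. Both $\eP(M)$ and $1-\eP(M)=\avg{1-e^{-\lambda}}_M$ are at least $\avg\Delta_M$. Hence~\eqref{eq:ratio} follows from~\eqref{eq:known} and part 2.

By~\eqref{eq:gain}, the difference $\eP(M)-\eP(\theta M)$ is at least a positive multiple of $D_\ell$. For large $\ell$, part 2 then gives
\[
\epsilon^*(M)>\eP(\theta M)\ge\erc(\lfloor\theta M\rfloor).
\]

To prove~\eqref{eq:exact}, note that
\[
\E[G^{1+\tau}]=\bigl(2\pi V_1(\tau)\bigr)^{-(1+\tau)/2}\bigl(1+(1+\tau)V_2(\tau)/V_1(\tau)\bigr)^{-1/2}.
\]
If $\tau>0$, we apply part 1 to $\lambda-1+e^{-\lambda}$ and to $[\lambda-1]^+$. If $\tau<0$, we apply it to $1-e^{-\lambda}$ and to $\min\{1,\lambda\}$. In both cases, $(1+\tau)\int_0^\infty\Psi(\lambda)\lambda^{-2-\tau}\dd\lambda$ equals $\Gamma(1-\tau)/|\tau|$ for the first function and $1/|\tau|$ for the second.
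\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:pat}}\label{app:pat}
A fixed unitary map, applied in every block, does not change the error probability of a code under ML decoding. Rotate the pilot vector to $(\sqrt{\Ep},0,\dots,0)$, and regard the $\np-1$ zeros as data symbols. The result is a code with a single pilot of energy $\Ep$. This proves part 1.

For part 2, let $P_{\rm nc}$ and $P_{\rm pat}$ be the output laws of one block under the two shell inputs. By unitary invariance, $D(P_{\bm Y|\bm X=\bm x}\|P_{\rm nc})=C_{\rm nc}$ for every $\bm x$ of energy $\nc\rho$. Consequently,
\[
C_{\rm nc}-C=D(P_{\rm pat}\|P_{\rm nc}).
\]
Rotate the pilot as above, and let $X_1$ and $Y_1$ be the first input and output symbols. Then
\[
\E|Y_1|^2=\E|X_1|^2+1,\qquad\E|Y_1|^4=\E|H|^4\,\E|X_1|^4+4\,\E|X_1|^2+2 .
\]
So the output law determines the variance of $|X_1|^2$. This variance is zero under PAT, and it is positive under the noncoherent input because $\nc\ge2$. Hence $P_{\rm pat}\ne P_{\rm nc}$ for all $\np\ge1$ and all $\Ep\in[0,\nc\rho]$.

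The law $P_{\rm pat}$ is weakly continuous in $\Ep$, and relative entropy is lower semicontinuous. The divergence therefore has a positive minimum $\delta_0$ over this compact set of allocations.\hfill$\blacksquare$

\end{document}
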